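# A short proof of the Massaneda–Thomas theorem on sampling sets for the Nevanlinna class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massaneda and Thomas placed the sampling property for the Nevanlinna class between two sufficient and two necessary conditions. We give a short proof of their theorem that uses no function theory beyond the canonical factorization. The potential theory behind the earlier proofs is replaced by one greedy selection of Whitney squares. The same lemma shows that all five conditions are equivalent, which answers the question posed after their theorem.

## 1. Introduction

### The theorem

Let $\mathcal N$ be the Nevanlinna class of the unit disc $\mathbb D$, and let $\mathbb T=\partial\mathbb D$. A set $\Lambda\subset\mathbb D$ is a *determination set* if every $f\in\mathcal N$ that is bounded on $\Lambda$ is bounded on $\mathbb D$. These are exactly the sampling sets for $\mathcal N$ (see §7).

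The *squares of generation* $n\ge0$ are the sets
$$Q=\{re^{i\theta}:\ 1-2^{-n}\le r<1-2^{-n-1},\ \ k2^{-n}\le \theta/2\pi<(k+1)2^{-n}\},\qquad 0\le k<2^n .$$
Let $z_Q$ be the centre of $Q$, and put $\ell_Q=1-|z_Q|^2\simeq2^{-n}$. For $z\in\mathbb D$, $\xi\in\overline{\mathbb D}$ and a family $\mathcal A$ of squares, put
$$P(z,\xi)=\frac{1-|z|^2}{|1-\bar\xi z|^2},\qquad K_Q(\xi)=\ell_QP(z_Q,\xi),\qquad S_{\mathcal A}=\sum_{Q\in\mathcal A}K_Q .$$
For $\xi\in\mathbb T$, the function $P$ is the Poisson kernel.

Fix $\Lambda\subset\mathbb D$ and $\delta\in(0,1)$. Let $\rho(z,a)=|z-a|/|1-\bar az|$, and let $Q^*$ be the set of points at $\rho$-distance less than $\delta$ from $\overline Q$. Call $Q$ *occupied* if it meets $\Lambda$. The *vulnerability* of an occupied square is
$$w_Q(m)=\sup_{a_1,\dots,a_m\in Q^*}\ \inf_{\lambda\in\Lambda\cap\overline Q}\ \sum_{j=1}^m\log\frac1{\rho(\lambda,a_j)}\ \in[0,\infty],\qquad w_Q(0)=0 .$$

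A *Blaschke distribution* is a family $N=(N_Q)$ of non-negative integers with $\sum_Q\ell_QN_Q<\infty$. A family $\mathcal Q$ of occupied squares is *$N$-admissible* if
$$\sum_{Q\in\mathcal Q}\ell_Q\,w_Q(N_Q)<\infty .$$

**Theorem.** *The following conditions are equivalent.*

* **(a)** *For every Blaschke distribution $N$ there is an $N$-admissible $\mathcal Q$ with $S_{\mathcal Q}=\infty$ everywhere on $\mathbb T$.*
* **(b)** *For every Blaschke distribution $N$ and every finite positive singular measure $\nu\neq0$ on $\mathbb T$ there is an $N$-admissible $\mathcal Q$ with $S_{\mathcal Q}=\infty$ $\nu$-almost everywhere.*
* **(c)** *$\Lambda$ is a determination set.*
* **(d)** *For every $N$ and $\nu$ as in (b) there is an $N$-admissible $\mathcal Q$ with $\int S_{\mathcal Q}\,d\nu=\infty$.*
* **(e)** *For every Blaschke distribution $N$ and every $\zeta\in\mathbb T$ there is an $N$-admissible $\mathcal Q$ with $S_{\mathcal Q}(\zeta)=\infty$.*

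### Previous results

The main theorem of Massaneda and Thomas [MT1, Theorem 3.2] is the chain (a)⇒(b)⇒(c)⇒(d)⇒(e). They write $2^{-n}$ for $\ell_Q$, which changes none of the conditions. They ask whether (a) and (e) are actually different.

The core of their proof of (b)⇒(c) is a theorem of Gardiner on quotients of positive harmonic functions [Ga1, Theorem 2]. That theorem extends results of Beurling [Be] and of Hayman and Lyons [HL], and rests on the theory of minimal thinness. Their proof also uses a majorization theorem for Blaschke products [HMNT, Proposition 4.1] and a separate treatment of the Smirnov class by nontangential limits. For (c)⇒(d) they use an auxiliary harmonic function of Beurling type and a growth lemma from [SS].

Gardiner [Ga2] later characterized determination sets completely, by the divergence of a series at each point of $\mathbb T$; see the survey [MT2, §4]. His proof also relies on minimal thinness. I describe [Ga2] from memory, and nothing below depends on it.

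### What is new

1. **An elementary proof.** Sections 2–5 prove the full Massaneda–Thomas theorem without any of the results just listed. The key step, Lemma 1, needs only a triangle inequality and a geometric series. Singular and absolutely continuous boundary measures are treated together, and distant zeros become point masses for the same kernel $P$.
2. **The implication (c)⇒(a).** Section 6 derives this from Lemma 1, so (a) and (e) do not differ. I have not found this implication in the literature.

A criterion of Gardiner's type also follows in a few lines (§7). The fact that single boundary points suffice is his, and I claim no priority for the equivalence of (c), (d) and (e).

The implication (a)⇒(b) is trivial. Taking $\nu$ to be a point mass gives (b)⇒(e) and (d)⇒(e). The Massaneda–Thomas theorem therefore follows from (e)⇒(c) and (c)⇒(d).

## 2. Preliminaries

For a finite measure $\mu$ on $\overline{\mathbb D}$, write $P\mu(z)=\int P(z,\xi)\,d\mu(\xi)$. If $\mu\ge0$, then
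$$\int S_{\mathcal A}\,d\mu=\sum_{Q\in\mathcal A}\ell_Q\,P\mu(z_Q).\tag{1}$$
The unit mass at $a$ is denoted by $\mathbf e_a$.

We use two textbook facts [Gar, Chapter II].

* **(F1)** A holomorphic $f\not\equiv0$ belongs to $\mathcal N$ if and only if $f=Bg$, where $B$ is a Blaschke product, $g$ is holomorphic and zero-free, and $\log|g|=P\sigma$ for a finite real measure $\sigma$ on $\mathbb T$.
* **(F2)** If $B$ is a Blaschke product and $g$ is holomorphic, then $\sup_{\mathbb D}|Bg|=\sup_{\mathbb D}|g|$.

**The kernel.** On $\overline{\mathbb D}$ put $d(z,\xi)=|1-\bar\xi z|$, so that $K_Q(\xi)=\ell_Q^2/d(z_Q,\xi)^2$. The function $d$ is symmetric and $d(z,\xi)\ge|z-\xi|$. It satisfies the triangle inequality, because
$$d(z,\xi)\le|z-u|+d(u,\xi)\le d(z,u)+d(u,\xi).$$

If $z,z'\in\overline Q$, then $|z-z'|\lesssim\ell_Q\simeq1-|z|\le d(z,\xi)$. Hence there is an absolute constant $H$ with
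$$P(z,\xi)\le H\,P(z',\xi)\qquad(z,z'\in\overline Q,\ \xi\in\overline{\mathbb D}).\tag{2}$$
By (2), with $r=1-2^{-m}$,
$$\sum_{\operatorname{gen}R=m}K_R(z_Q)\lesssim2^{-m}\int_0^{2\pi}\frac{d\theta}{|1-\bar z_Qre^{i\theta}|^2}=\frac{2\pi\,2^{-m}}{1-r^2|z_Q|^2}\le\frac{2\pi\,2^{-m}}{\ell_Q}.$$
Summing over $m\ge\operatorname{gen}Q$ gives an absolute constant $A$ with
$$\sum_{\operatorname{gen}R\,\ge\,\operatorname{gen}Q}K_R(z_Q)\le A.\tag{3}$$
Note also that $\sum_Q\ell_Q^2<\infty$ and $K_Q\le4$.

**The vulnerability.** With $\rho=\rho(z,a)$ we have
$$1-\rho^2=(1-|a|^2)P(z,a),\qquad\frac{1-\rho^2}2\le\log\frac1\rho\le\frac{1-\rho^2}{2\rho^2}.\tag{4}$$
By (2) and (4), $\log(1/\rho(z,z_Q))\ge\kappa:=1/(2H)$ for $z\in\overline Q$. Placing all the points at $z_Q$, or repeating each point $k\ge1$ times, gives respectively
$$w_Q(m)\ge\kappa m,\qquad w_Q(km)\ge k\,w_Q(m).\tag{5}$$
Finally, the sets $Q^*$ have bounded overlap, and $1-|a|\simeq\ell_Q$ for $a\in Q^*$, with constants depending only on $\delta$.

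## 3. The selection lemma

**Lemma 1.** *There are absolute constants $\alpha,\beta>0$ such that every family $\mathcal A$ of squares has a subfamily $\mathcal B$ with*
$$\alpha\min(1,S_{\mathcal A})\le S_{\mathcal B}\le\beta\qquad\text{on }\overline{\mathbb D}.$$

*Proof.* List $\mathcal A$ generation by generation, and write $R\prec Q$ if $R$ comes before $Q$. Go through the list, and put $Q$ in $\mathcal B$ if and only if
$$\sum_{R\in\mathcal B,\ R\prec Q}K_R(z_Q)\le3 .$$

*Upper bound.* By (3), $S_{\mathcal B}(z_Q)\le3+A$ for every $Q\in\mathcal B$. Given $\xi$ and a finite non-empty $\mathcal B_0\subset\mathcal B$, choose $Q\in\mathcal B_0$ minimizing $d(z_Q,\xi)$. Then $d(z_R,z_Q)\le2d(z_R,\xi)$ for all $R\in\mathcal B_0$, so
$$S_{\mathcal B_0}(\xi)\le4S_{\mathcal B}(z_Q)\le4(3+A)=:\beta .$$

*Lower bound.* Take $\alpha=1/(1+2A)$. We may assume $S_{\mathcal B}(\xi)\le1$. The inequality $d(z_R,\xi)^2\le2d(z_R,z_Q)^2+2d(z_Q,\xi)^2$ can be rewritten as
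$$K_R(z_Q)K_Q(\xi)\le2K_R(\xi)K_Q(\xi)+2K_R(\xi)K_Q(z_R).$$
Let $Q\in\mathcal A\setminus\mathcal B$, and sum over all $R\in\mathcal B$ with $R\prec Q$. Since $Q$ was rejected and $S_{\mathcal B}(\xi)\le1$, we obtain
$$3K_Q(\xi)\le2K_Q(\xi)+2\sum_{R\in\mathcal B,\ R\prec Q}K_R(\xi)K_Q(z_R).$$
Subtract $2K_Q(\xi)$ and sum over $Q\in\mathcal A\setminus\mathcal B$. By (3),
$$S_{\mathcal A\setminus\mathcal B}(\xi)\le2\sum_{R\in\mathcal B}K_R(\xi)\sum_{Q\succ R}K_Q(z_R)\le2A\,S_{\mathcal B}(\xi).$$
Thus $S_{\mathcal A}(\xi)\le(1+2A)S_{\mathcal B}(\xi)$. ∎

The nearest-point argument is the one in Ugaheri's maximum principle, and the product inequality is a "3G inequality". As I recall, recursive selection of cubes in this subject goes back to Sjögren's work on weak-type estimates; see [Sj].

**Lemma 2.** *Let $\nu$ on $\mathbb T$ and $\mu$ on $\overline{\mathbb D}$ be mutually singular finite positive measures, and let*
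$$\mathcal E=\{Q:\ P\nu(z_Q)\le P\mu(z_Q)\}.$$
*Then $S_{\mathcal E}<\infty$ $\nu$-almost everywhere.*

*Proof.* Otherwise there is a compact $F\subset\mathbb T$ with $\nu(F)>0=\mu(F)$ on which $S_{\mathcal E}=\infty$. The families
$$\mathcal A_j=\{Q\in\mathcal E:\operatorname{dist}(z_Q,F)<1/j\}$$
decrease to the empty family. Since $K_Q(\xi)\le\ell_Q^2/|z_Q-\xi|^2$ and $\sum\ell_Q^2<\infty$, we have $S_{\mathcal A_j}=\infty$ on $F$, while $S_{\mathcal A_j}\to0$ pointwise off $F$.

Let $\mathcal B_j\subset\mathcal A_j$ be given by Lemma 1. By (1) and the definition of $\mathcal E$,
$$\alpha\,\nu(F)\le\int S_{\mathcal B_j}\,d\nu\le\int S_{\mathcal B_j}\,d\mu .$$
The right side tends to $0$ by bounded convergence, a contradiction. ∎

For $\mu$ carried by $\mathbb T$, Lemma 2 is essentially the part of [Ga1, Theorem 2] that [MT1] quotes. Testing harmonic majorants against bounded sums of Poisson kernels, as we just did, also occurs in [HMNT].

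## 4. Proof of (e)⇒(c)

**Proposition 3.** *If $\Lambda$ is not a determination set, then there are a point $\zeta\in\mathbb T$, a Blaschke distribution $M$ and a family $\mathcal E$ with $S_{\mathcal E}(\zeta)<\infty$ such that*
$$w_Q(M_Q)\ge P(z_Q,\zeta)\qquad\text{for all occupied }Q\notin\mathcal E.\tag{6}$$

This proves (e)⇒(c), since every $M$-admissible $\mathcal Q$ then satisfies
$$S_{\mathcal Q}(\zeta)\le S_{\mathcal E}(\zeta)+\sum_{Q\in\mathcal Q}\ell_Qw_Q(M_Q)<\infty .$$

*Proof.* Take an unbounded $f\in\mathcal N$ with $|f|\le1$ on $\Lambda$. Let $Z$ be its zero sequence, counted with multiplicity. By (F1) and the Jordan decomposition,
$$\log|f(z)|=P\nu(z)-P\mu_0(z)-\sum_{a\in Z}\log\frac1{\rho(z,a)},$$
where $\nu$ and $\mu_0$ are mutually singular finite positive measures on $\mathbb T$. Since $f$ is unbounded, $\nu\ne0$. Put
$$N_Q=\#(Z\cap Q^*),\qquad\mu=\mu_0+\frac1{2\delta^2}\sum_{a\in Z}(1-|a|^2)\,\mathbf e_a .$$
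Then $N$ is a Blaschke distribution, and $\mu$ is finite and singular with respect to $\nu$.

Let $Q$ be occupied and let $\lambda\in\Lambda\cap\overline Q$. The zeros outside $Q^*$ satisfy $\rho(\lambda,a)\ge\delta$. So (4) and $|f(\lambda)|\le1$ give
$$P\nu(\lambda)\le P\mu(\lambda)+\sum_{a\in Z\cap Q^*}\log\frac1{\rho(\lambda,a)} .$$
Apply (2) and take the infimum over $\lambda$:
$$H^{-1}P\nu(z_Q)\le H\,P\mu(z_Q)+w_Q(N_Q).$$
Let $\mathcal E=\{Q:P\nu(z_Q)\le2H^2P\mu(z_Q)\}$. Lemma 2, applied to $\nu$ and $2H^2\mu$, shows that $S_{\mathcal E}<\infty$ $\nu$-almost everywhere. For occupied $Q\notin\mathcal E$ we have $w_Q(N_Q)\ge P\nu(z_Q)/(2H)$.

For $\zeta\in\mathbb T$ define
$$M_Q(\zeta)=N_Q\left\lceil\frac{2H\,P(z_Q,\zeta)}{P\nu(z_Q)}\right\rceil .$$
By (5), these integers satisfy (6). Moreover,
$$\int\sum_Q\ell_QM_Q(\zeta)\,d\nu(\zeta)\le\bigl(2H+\nu(\mathbb T)\bigr)\sum_Q\ell_QN_Q<\infty .$$
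So $\nu$-almost every $\zeta$ has all the required properties. ∎

## 5. Proof of (c)⇒(d)

Assume (c). As observed in [MT1],
$$\sup_\Lambda|f|=\sup_{\mathbb D}|f|\qquad(f\in\mathcal N).\tag{7}$$
Indeed, a counterexample $f$ would be bounded and non-constant. Choose $\omega\in\overline{f(\mathbb D)}$ of maximal modulus. Then $1/(\omega-f)\in\mathcal N$ would be bounded on $\Lambda$ but not on $\mathbb D$.

**Proposition 4.** *Assume (c). Let $N$ be a Blaschke distribution and let $\nu\ne0$ be any finite positive measure on $\mathbb T$. Put*
$$\mathcal L(\nu)=\{Q\text{ occupied}:\ w_Q(N_Q)\le P\nu(z_Q)\}.$$
*Then $\sum_{Q\in\mathcal L(\nu)}\ell_QP\nu(z_Q)=\infty$.*

*Proof.* Suppose that the sum is finite. Fix an integer $m\ge1$ and put
$$M_Q=\lfloor mP\nu(z_Q)/\kappa\rfloor\ \text{ for }Q\in\mathcal L(\nu),\qquad M_Q=mN_Q\ \text{ otherwise}.$$
This is a Blaschke distribution. By (5), every occupied $Q$ satisfies
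$$w_Q(M_Q)>mP\nu(z_Q)-\kappa .$$
For each occupied $Q$, choose $M_Q$ points of $Q^*$ that witness this strict inequality. Together these points are the zeros of a Blaschke product $B$. By (2),
$$\log\frac1{|B|}\ge\frac mH\,P\nu-\kappa\qquad\text{on }\Lambda .$$

Let $g$ be holomorphic with $\log|g|=(m/H)P\nu$. Then $Bg\in\mathcal N$ and $|Bg|\le e^\kappa$ on $\Lambda$. By (7) and (F2), $|g(0)|\le e^\kappa$, that is, $m\,\nu(\mathbb T)\le H\kappa$. This is false for large $m$. ∎

To deduce (d), apply Proposition 4 to $2^{-j}\nu$ for $j\ge1$. Since $\ell_QP\nu(z_Q)\le4\nu(\mathbb T)$, there is a finite family $\mathcal Q_j\subset\mathcal L(2^{-j}\nu)$ with
$$j\le\sum_{Q\in\mathcal Q_j}\ell_QP\nu(z_Q)\le j+4\nu(\mathbb T).$$
The union $\mathcal Q=\bigcup_j\mathcal Q_j$ has $\int S_{\mathcal Q}\,d\nu=\infty$ by (1). It is $N$-admissible because
$$\sum_{Q\in\mathcal Q}\ell_Qw_Q(N_Q)\le\sum_j2^{-j}\bigl(j+4\nu(\mathbb T)\bigr)<\infty .$$

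**This completes the proof of the Massaneda–Thomas theorem.**

The families $\mathcal L(2^{-j}\nu)$ come from the original proof. Zeros whose multiplicity is the integer part of a Poisson kernel appear in the appendix of [MT1]. Using them here removes the need for an auxiliary harmonic function.

## 6. Proof of (c)⇒(a)

Assume (c). Fix a Blaschke distribution $N$ and write $W_Q=w_Q(N_Q)$.

**Claim.** *For every $\varepsilon>0$ and every $n$, there is a finite family $\mathcal B$ of occupied squares of generation at least $n$ with*
$$S_{\mathcal B}\ge\alpha\ \text{ on }\mathbb T,\qquad\sum_{Q\in\mathcal B}\ell_QW_Q\le\beta\varepsilon .$$

Apply the claim successively with $\varepsilon=2^{-j}$, each time taking $n$ so large that the families are disjoint. Their union $\mathcal Q$ is $N$-admissible and has $S_{\mathcal Q}=\infty$ on $\mathbb T$. So the claim gives (a).

*Proof of the claim.* Let $\mathcal M$ be the weak-\* compact set of positive measures on $\mathbb T$ of mass $\varepsilon$. For a finite family $\mathcal F$ of occupied squares of generation at least $n$ with $W_Q<\infty$, define a continuous function on $\mathcal M$ by
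$$\Phi_{\mathcal F}(\nu)=\sum_{Q\in\mathcal F}\ell_Q\bigl(P\nu(z_Q)-W_Q\bigr)^+ .$$
For $Q\in\mathcal L(\nu/2)$, the summand is at least $\ell_QP\nu(z_Q)/2$. Hence Proposition 4 gives $\sup_{\mathcal F}\Phi_{\mathcal F}(\nu)=\infty$ for every $\nu\in\mathcal M$. The open sets $\{\Phi_{\mathcal F}>\varepsilon\}$ therefore cover $\mathcal M$, and they increase with $\mathcal F$. By compactness, there is a single $\mathcal F$ such that $\Phi:=\Phi_{\mathcal F}>\varepsilon$ on all of $\mathcal M$.

Let $\nu$ minimize $\Phi$ on $\mathcal M$, and let
$$\mathcal A=\{Q\in\mathcal F:\ W_Q\le P\nu(z_Q)\}.$$
Given $\zeta\in\mathbb T$, put $\nu_t=(1-t)\nu+t\varepsilon\,\mathbf e_\zeta\in\mathcal M$. For small $t>0$, the squares of $\mathcal F\setminus\mathcal A$ contribute nothing to $\Phi(\nu_t)$. For $Q\in\mathcal A$,
$$\bigl(P\nu_t(z_Q)-W_Q\bigr)^+\le(1-t)\bigl(P\nu(z_Q)-W_Q\bigr)+t\varepsilon P(z_Q,\zeta).$$
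Therefore
$$\Phi(\nu)\le\Phi(\nu_t)\le(1-t)\Phi(\nu)+t\varepsilon S_{\mathcal A}(\zeta),$$
and so $S_{\mathcal A}(\zeta)\ge\Phi(\nu)/\varepsilon>1$.

Let $\mathcal B\subset\mathcal A$ be given by Lemma 1. Then $S_{\mathcal B}\ge\alpha$ on $\mathbb T$, and by (1),
$$\sum_{Q\in\mathcal B}\ell_QW_Q\le\sum_{Q\in\mathcal B}\ell_QP\nu(z_Q)=\int S_{\mathcal B}\,d\nu\le\beta\varepsilon .\qquad∎$$

All five conditions are thus equivalent.

## 7. Two complements

### A single series

For an occupied square $Q$ and $t\ge0$, let $q_Q(t)$ be the least integer $m\ge0$ with $w_Q(m)\ge t$. The following is a version of Gardiner's criterion [Ga2], written in terms of the vulnerability.

**Corollary.** *$\Lambda$ is a determination set if and only if*
$$\sum_{Q\text{ occupied}}\ell_Q\;q_Q\bigl(\lfloor P(z_Q,\zeta)\rfloor\bigr)=\infty\qquad\text{for every }\zeta\in\mathbb T .$$

*Proof.* If $\Lambda$ is not a determination set, take $\zeta$, $M$ and $\mathcal E$ from Proposition 3. For $Q\notin\mathcal E$ the summand is at most $\ell_QM_Q$. For $Q\in\mathcal E$ it is at most $\lceil1/\kappa\rceil K_Q(\zeta)$, by (5). So the series converges.

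Conversely, suppose that the series converges at $\zeta$. The integers $M_Q=q_Q(\lfloor P(z_Q,\zeta)\rfloor)$, extended by $0$ to unoccupied squares, form a Blaschke distribution. They satisfy $w_Q(M_Q)>P(z_Q,\zeta)-1$ for occupied $Q$.

Let $g$ be holomorphic with $\log|g|=P(\cdot,\zeta)/H$. As in the proof of Proposition 4, there is a Blaschke product $B$ such that $Bg\in\mathcal N$ is bounded on $\Lambda$. By (F2), $Bg$ is unbounded on $\mathbb D$. ∎

### Sampling and determination

For completeness we recall why (c) is the sampling property. This argument is that of [MT1, Theorem 2.2].

For $E\subset\mathbb D$, let $T_E(f)$ be the infimum of $h(0)$ over all harmonic $h\ge0$ on $\mathbb D$ with $\log(1+|f|)\le h$ on $E$. The set $\Lambda$ is *sampling* if there is a constant $C$ with $T_{\mathbb D}(f)\le T_\Lambda(f)+C$ for all $f\in\mathcal N$. It is *strongly sampling* if, for $f\in\mathcal N$ and harmonic $h\ge0$, the inequality $\log^+|f|\le h$ always extends from $\Lambda$ to $\mathbb D$.

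* A determination set is strongly sampling: apply (7) to $fe^{-h-i\tilde h}$, where $\tilde h$ is a harmonic conjugate of $h$.
* A strongly sampling set is sampling, with $C=\log2$.
* If $\Lambda$ is sampling and $f\in\mathcal N$ satisfies $|f|\le1$ on $\Lambda$, then for all $m\ge1$ and $r<1$,
$$m\int_0^{2\pi}\log^+|f(re^{i\theta})|\,\frac{d\theta}{2\pi}\le T_{\mathbb D}(f^m)\le\log2+C .$$
Hence $|f|\le1$ on $\mathbb D$, and $\Lambda$ is a determination set.

## References

[Be] A. Beurling, *A minimum principle for positive harmonic functions*, Ann. Acad. Sci. Fenn. Ser. A I **372** (1965), 1–7.

[Ga1] S. J. Gardiner, *Sets of determination for harmonic functions*, Trans. Amer. Math. Soc. **338** (1993), 233–243.

[Ga2] S. J. Gardiner, *Sets of determination for the Nevanlinna class*, Bull. London Math. Soc. **42** (2010).

[Gar] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

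[HL] W. K. Hayman and T. J. Lyons, *Bases for positive continuous functions*, J. London Math. Soc. (2) **42** (1990), 292–308.

[HMNT] A. Hartmann, X. Massaneda, A. Nicolau and P. Thomas, *Interpolation in the Nevanlinna and Smirnov classes and harmonic majorants*, J. Funct. Anal. **217** (2004), 1–37.

[MT1] X. Massaneda and P. J. Thomas, *Sampling sets for the Nevanlinna class*, Rev. Mat. Iberoam. **24** (2008), 353–385. Numbering follows arXiv:math/0606490.

[MT2] X. Massaneda and P. J. Thomas, *From $H^\infty$ to $\mathcal N$. Pointwise properties and algebraic structure in the Nevanlinna class*, Concr. Oper. **7** (2020), 91–115; arXiv:1911.01713.

[Sj] P. Sjögren, *Weak $L_1$ characterizations of Poisson integrals, Green potentials and $H^p$ spaces*, Trans. Amer. Math. Soc. **233** (1977), 179–196.

[SS] J. H. Shapiro and A. L. Shields, *Unusual topological properties of the Nevanlinna class*, Amer. J. Math. **97** (1975), 915–936.
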